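\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{chunk}[thm]{}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\G}{\mathrm{G}}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Att}{Att}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\hh}{H}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hei}{ht}
\DeclareMathOperator{\pd}{pd}
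\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Linkage and attached primes]{A short proof of Sadeghi's theorem on linkage and attached primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{linkage of modules, attached prime, local cohomology, Serre condition}

\begin{abstract}
Sadeghi described the $(S_n)$ locus of a horizontally linked module through the attached primes of the local cohomology of its link. We prove his theorem, in its full generality, directly from Grothendieck's vanishing and non-vanishing theorems and the Auslander--Bridger formula. The same computation gives his criterion for a link of a Cohen-Macaulay module to be Cohen-Macaulay.
\end{abstract}

\maketitle

\section{Introduction}

Peskine and Szpiro \cite{PS} proved that, in a Gorenstein local ring, an ideal linked to a Cohen-Macaulay ideal is again Cohen-Macaulay. Schenzel \cite[Theorem 4.1]{Sc} refined this by showing that Serre's condition $(S_n)$ on one side of a link corresponds to the vanishing of the $n-1$ local cohomology modules just below the top one on the other side. Martsinkovsky and Strooker \cite{MS} extended linkage to modules by means of the operator $\lambda=\Omega\Tr$. In that setting, Dibaei and Sadeghi \cite[Theorem 4.2]{DS} obtained Schenzel's equivalence for modules of finite Gorenstein dimension over Cohen-Macaulay rings. Sadeghi then found a version relative to a subset of the spectrum.

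\begin{thmA}[Sadeghi \cite{Sa}]
Let $M$ be a horizontally linked module over a $d$-dimensional Cohen-Macaulay local ring $(R,\fm)$, let $X$ be an open set of primes at which $R$ is Gorenstein, and let $n\geq1$. Then $M_\fp$ satisfies $(S_n)$ for every $\fp\in X$ if and only if $\Att_R(\hh^i_\fm(\lambda M))\cap X=\emptyset$ for $d-n<i<d$.
\end{thmA}

The purpose of this note is to give a simpler proof of this theorem and of its general form \cite[Theorem 3.3]{Sa}, in which $R$ need not be Cohen-Macaulay (Corollary \ref{serre} below).

In \cite{Sa}, one implication is reduced to \cite[Theorem 4.2]{DS} by the theorem of Nhan and Quy \cite{NQ} on attached primes under localization. The converse uses in addition the Auslander--Bridger characterization of $n$-torsionfree modules, completion, local duality, and a comparison of the associated primes of $\Ext(\Tr M,R)$ and $\Ext(\Tr M,\omega)$ by way of the Auslander class. The later variant for linkage by reflexive morphisms \cite[Theorem 4.11]{DDS} also passes to the completion.

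Our proof of Theorem A uses none of these tools. The dual of a free resolution of $M$ is a resolution of $\lambda M$ to the right by free modules, apart from its cohomology $\Ext^k_R(M,R)$, $k\geq1$. Consequently the last nonzero local cohomology module of $\lambda M$ below degree $d$ lies in degree $\max_{k\geq1}(k+\dim\Ext^k_R(M,R))$, a number which the Auslander--Bridger formula evaluates. To take $X$ into account we do not localize. We only disregard modules that are killed by an element outside a given prime of $X$. When $R$ is not Cohen-Macaulay, one more standard fact is needed (Lemma \ref{ring}). It does not involve $M$, and it is the only place where completion and duality appear.

Dualizing into a semidualizing module instead of $R$ changes nothing in the argument. We therefore also get the other main result of \cite{Sa}, which extends a theorem of Martin \cite[Corollary 2.11]{Mar} (see Corollary \ref{cm} for the general form).

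\begin{thmB}[Sadeghi \cite{Sa}]
Let $R$ be a Cohen-Macaulay local ring with a canonical module, and let $\fa\subseteq\fc$ be ideals such that $R/\fa$ is Cohen-Macaulay and generically Gorenstein with canonical module $\fc/\fa$. If $M$ is linked by $\fa$ to a Cohen-Macaulay module $N$, then $M$ is Cohen-Macaulay exactly when $\depth_R(N/\fc N)\geq\dim(R/\fa)-1$.
\end{thmB}

The ingredients have familiar sources. The short exact sequences we use, and the idea of reading Serre's condition from the size of the modules $\Ext^k_R(M,R)$, come from Auslander and Bridger \cite{AB}. The same sequences are used in \cite[\S\S2--3]{DS} to compute depths of linked modules. Our diagram chase is modelled on the fact that the top local cohomology of a complex detects its dimension (see Foxby \cite{Fo}).

Section 2 lists the standard facts we need. Section 3 contains the main computation and the proof of Theorem A, and Section 4 deduces Theorem B.

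\section{Definitions and standard facts}

Throughout, $(R,\fm)$ is a commutative Noetherian local ring of dimension $d$. Modules other than local cohomology modules are finitely generated. We write $\hh^i(-)$ for $\hh^i_\fm(-)$, so that $\hh^i=0$ for $i<0$. The zero module has depth $\infty$ and counts as Cohen-Macaulay. Also $\inf\emptyset=\infty$ and $\sup\emptyset=-\infty$.

\begin{chunk}\label{link}\textbf{Linkage} (\cite{MS}).
Let $\cdots\to F_1\xrightarrow{\partial}F_0\to M\to0$ be a minimal free resolution, and put $(-)^*=\Hom_R(-,R)$. Then $\Tr M=\coker\partial^*$ and $\lambda M=\Omega\Tr M=\im\partial^*\subseteq F_1^*$. More generally, for a module $C$ we put
\[
\lambda_CM=\im\big(\Hom_R(F_0,C)\to\Hom_R(F_1,C)\big).
\]
The module $M$ is \emph{horizontally linked} if $M\cong\lambda^2M$. In that case $M$ embeds in a free module. Two $R/\fa$-modules $M$ and $N$ are \emph{linked by $\fa$} if $M\cong\lambda N$ and $N\cong\lambda M$ over $R/\fa$.

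We denote by $\widetilde S_n(M)$ the set of primes $\fp$ such that $\depth M_\fq\geq\min\{n,\depth R_\fq\}$ for all primes $\fq\subseteq\fp$. If $R$ is Cohen-Macaulay and $M$ embeds in a free module, then $\dim M_\fq=\hei\fq$ whenever $M_\fq\neq0$, so $\widetilde S_n(M)$ is the usual $(S_n)$ locus of $M$.
\end{chunk}

\begin{chunk}\label{gdim}\textbf{Gorenstein dimension} (\cite{AB}, \cite{G}).
A module $C$ is \emph{semidualizing} if $R\to\Hom_R(C,C)$ is bijective and $\Ext_R^{>0}(C,C)=0$. Then $C_\fp$ is semidualizing over $R_\fp$, and $\depth C_\fp=\depth R_\fp$, for every prime $\fp$. A module has \emph{finite $\G_C$-dimension} if it has a finite resolution by modules $Y$ that are reflexive with respect to $C$ and satisfy $\Ext^{>0}_R(Y\oplus\Hom_R(Y,C),C)=0$. This property localizes. For $C=R$ one speaks of finite Gorenstein dimension. If $R$ is Cohen-Macaulay and $C$ is a canonical module (for instance, if $C=R$ is Gorenstein), then every module has finite $\G_C$-dimension.

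If $M\neq0$ has finite $\G_C$-dimension, the \emph{Auslander--Bridger formula} states that this dimension equals
\begin{equation}\tag{\ref{gdim}.1}\label{AB}
\sup\{k\mid\Ext^k_R(M,C)\neq0\}=\depth R-\depth M.
\end{equation}
\end{chunk}

\begin{chunk}\label{att}\textbf{Local cohomology and attached primes} (\cite{BS}).
For a module $N\neq0$, each $\hh^i(N)$ is Artinian. By Grothendieck's theorems it is zero for $i>\dim N$ and nonzero for $i=\dim N$. An Artinian module $A$ has finitely many attached primes, and their intersection is $\sqrt{\ann_RA}$. See \cite[6.1.2, 6.1.4, 7.1.3, 7.2.11]{BS}.

For a prime $\fp$, call $A$ \emph{$\fp$-negligible} if $sA=0$ for some $s\in R\setminus\fp$. Equivalently, no attached prime of $A$ is contained in $\fp$. A set $X\subseteq\Spec R$ is \emph{stable under generalization} if $\fq\subseteq\fp\in X$ implies $\fq\in X$. Open sets have this property. For such a set,
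\begin{equation}\tag{\ref{att}.1}\label{neg}
\Att_R(A)\cap X=\emptyset\iff A\text{ is $\fp$-negligible for every }\fp\in X.
\end{equation}
Two obvious facts will be used without comment. If $A'\to A\to A''$ is exact and $A'$, $A''$ are $\fp$-negligible, then so is $A$. If $N_\fp=0$, then every $\hh^i(N)$ is $\fp$-negligible.
\end{chunk}

\begin{chunk}\label{equi}\textbf{Equidimensionality.}
The ring $R$ is \emph{formally equidimensional} if its completion $\widehat R$ is equidimensional. Cohen-Macaulay local rings are examples. Such a ring is equidimensional and catenary \cite[Theorem 31.5]{Ma}, so $\hei\fp+\dim R/\fp=d$ for every prime $\fp$.
\end{chunk}

\section{Attached primes of the local cohomology of a link}

We begin with Grothendieck's theorems modulo negligible modules. Part (ii) is a form of a result of Macdonald and Sharp \cite{MaSh}.

\begin{lem}\label{groth}
Let $N$ be a module and $\fp$ a prime.
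\begin{enumerate}[\rm(i)]
\item If $\dim R/\fq<j$ for all $\fq\in\Supp N$ with $\fq\subseteq\fp$, then $\hh^j(N)$ is $\fp$-negligible.
\item If $\fp$ is minimal in $\Supp N$ and $r=\dim R/\fp$, then $\hh^r(N)$ is not $\fp$-negligible.
\end{enumerate}
\end{lem}

\begin{proof}
The kernel of $N\to N_\fp$ vanishes at $\fp$, so we may replace $N$ by its image in $N_\fp$. Then all associated primes of $N$ are contained in $\fp$. In case (i) we get $N=0$ or $\dim N<j$, so $\hh^j(N)=0$. In case (ii) we get $\Ass N=\{\fp\}$, so $\hh^r(N)\neq0$. Any $s\notin\fp$ is injective on $N$, and $\hh^r(N/sN)=0$ for dimension reasons. Hence $s\hh^r(N)=\hh^r(N)\neq0$.
\end{proof}

The next lemma is well known (compare \cite{CNN}). It is not needed for Theorems A and B, because over a Cohen-Macaulay ring the modules in question are zero.

\begin{lem}\label{ring}
Let $R$ be formally equidimensional and a homomorphic image of a Cohen-Macaulay ring, and let $C$ be semidualizing. If $R_\fp$ is Cohen-Macaulay, then $\hh^j(C)$ is $\fp$-negligible for all $j<d$.
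\end{lem}

\begin{proof}
Write $\widehat R$ as a quotient of a regular local ring $S$ of dimension $e$. By local duality, $\hh^j(C)$ and $D=\Ext^{e-j}_S(\widehat C,S)$ have the same annihilator $\fb$ in $\widehat R$. Suppose that $\fb$ does not meet $R\setminus\fp$. Then there is a prime $Q\supseteq\fb$ of $\widehat R$ with $\fq=Q\cap R\subseteq\fp$.

The formal fibres of $R$ are among those of a Cohen-Macaulay local ring, so they are Cohen-Macaulay. Also $\depth C_\fq=\hei\fq$. The depth and dimension formulas for the flat map $R_\fq\to\widehat R_Q$ \cite[Theorems 23.3 and 15.1]{Ma} now give $\depth\widehat C_Q=\hei Q=d-\dim\widehat R/Q$. If $Q'$ is the preimage of $Q$ in $S$, then
\[
\pd_{S_{Q'}}\widehat C_Q=(e-\dim\widehat R/Q)-(d-\dim\widehat R/Q)=e-d<e-j.
\]
Thus $D_Q=0$, contrary to $Q\supseteq\fb$.
\end{proof}

Here is the main computation. It treats all values of $n$ in Theorem A at once.

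\begin{thm}\label{main}
Let $R$ be formally equidimensional and a homomorphic image of a Cohen-Macaulay ring, let $C$ be semidualizing, and let $M$ be a submodule of a free module. Let $X\subseteq\Spec R$ be stable under generalization. Assume that $R_\fp$ is Cohen-Macaulay and $M_\fp$ has finite $\G_{C_\fp}$-dimension for all $\fp\in X$. Put
\[
t=\inf\{\depth M_\fp\mid\fp\in X,\ \depth M_\fp<\hei\fp\}.
\]
Then
\[
\sup\{i<d\mid\Att_R(\hh^i(\lambda_CM))\cap X\neq\emptyset\}=d-t.
\]
\end{thm}

\begin{proof}
Note that $t\geq1$: if $\fp\in X$ has positive height, then $\depth R_\fp>0$, and $M_\fp$ embeds in a free $R_\fp$-module.

Let $F$ be the minimal free resolution of $M$ and put $K^k=\Hom_R(F_k,C)$. For $k\geq1$ put
\[
B^k=\im(K^{k-1}\to K^k),\qquad T^k=K^k/B^k,\qquad E^k=\Ext^k_R(M,C).
\]
Then $B^1=\lambda_CM$, and there are exact sequences
\[
0\to B^k\to K^k\to T^k\to0,\qquad 0\to E^k\to T^k\to B^{k+1}\to0.
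\]

Let $\fp\in X$, and say ``negligible'' for ``$\fp$-negligible''. As $K^k$ is a finite direct sum of copies of $C$, Lemma \ref{ring} and the first sequence show that
\begin{equation}\tag{\ref{main}.1}\label{shift}
\text{for $j<d$, \ $\hh^j(B^k)$ is negligible if and only if $\hh^{j-1}(T^k)$ is.}
\end{equation}
The second sequence gives the exact sequence
\begin{equation}\tag{\ref{main}.2}\label{les}
\hh^{j-2}(B^{k+1})\to\hh^{j-1}(E^k)\to\hh^{j-1}(T^k)\to\hh^{j-1}(B^{k+1})\to\hh^j(E^k).
\end{equation}
So for $j<d$, the module $\hh^j(B^k)$ is negligible as soon as $\hh^{j-1}(E^k)$ and $\hh^{j-1}(B^{k+1})$ are. Iterating until the degree is negative, we find that for $j<d$,
\begin{equation}\tag{\ref{main}.3}\label{desc}
\text{$\hh^j(B^k)$ is negligible if $\hh^{j-1-l}(E^{k+l})$ is negligible for all $l\geq0$.}
\end{equation}

Now let $k\geq1$ and $\fq\in\Supp E^k$ with $\fq\subseteq\fp$. Then $\fq\in X$, and \eqref{AB} gives $k\leq\hei\fq-\depth M_\fq$. In particular $\depth M_\fq<\hei\fq$, so $\depth M_\fq\geq t$. Therefore
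\begin{equation}\tag{\ref{main}.4}\label{dim}
\dim R/\fq=d-\hei\fq\leq d-t-k.
\end{equation}
By Lemma \ref{groth}(i),
\begin{equation}\tag{\ref{main}.5}\label{van}
\text{$\hh^j(E^k)$ is negligible whenever $j+k>d-t$.}
\end{equation}

\emph{The supremum is at most $d-t$.} If $d-t<i<d$, then $\hh^i(B^1)$ is negligible by \eqref{desc} and \eqref{van}. This holds for every $\fp\in X$, so \eqref{neg} applies.

\emph{The supremum is at least $d-t$.} We may assume $t<\infty$. Choose $\fp\in X$ with $\depth M_\fp=t<\hei\fp$, and put
\[
g=\hei\fp-t\geq1,\qquad r=\dim R/\fp=d-t-g.
\]
We prove by descending induction on $k=g,\dots,1$ that
\begin{equation}\tag{\ref{main}.6}\label{non}
\text{$\hh^{d-t-k+1}(B^k)$ is not negligible.}
\end{equation}
All the degrees here are at most $d-t<d$, so \eqref{shift} is available.

By \eqref{AB}, $E^g_\fp\neq0$ and $E^k_\fp=0$ for $k>g$. By \eqref{dim}, $\fp$ is minimal in $\Supp E^g$. Hence $\hh^r(E^g)$ is not negligible, by Lemma \ref{groth}(ii), whereas $\hh^{r-1}(B^{g+1})$ is negligible, by \eqref{desc}. The first three terms of \eqref{les}, with $j=r+1$, show that $\hh^r(T^g)$ is not negligible. By \eqref{shift}, this is \eqref{non} for $k=g$.

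Let $1\leq k<g$ and $j=d-t-k+1$. Then $\hh^{j-1}(B^{k+1})$ is not negligible, by induction, whereas $\hh^j(E^k)$ is negligible, by \eqref{van}. The last three terms of \eqref{les} show that $\hh^{j-1}(T^k)$ is not negligible. By \eqref{shift}, this is \eqref{non} for $k$.

The case $k=1$ says that $\hh^{d-t}(\lambda_CM)$ is not $\fp$-negligible. By \eqref{neg}, it has an attached prime in $X$.
\end{proof}

Taking $C=R$ gives Sadeghi's theorem in its general form.

\begin{cor}[{\cite[Theorem 3.3]{Sa}}]\label{serre}
Let $R$ be formally equidimensional and a homomorphic image of a Cohen-Macaulay ring, let $M$ be horizontally linked, and let $n\geq1$. Let $X\subseteq\Spec R$ be stable under generalization, and suppose that $R_\fp$ is Cohen-Macaulay and $M_\fp$ has finite Gorenstein dimension for all $\fp\in X$. Then the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $X\subseteq\widetilde S_n(M)$.
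\item $\Att_R(\hh^i_\fm(\lambda M))\subseteq\Spec R\setminus X$ for $d-n<i<d$.
\end{enumerate}
\end{cor}

\begin{proof}
Condition (i) says that $\depth M_\fp\geq\min\{n,\hei\fp\}$ for all $\fp\in X$, that is, $t\geq n$. By Theorem \ref{main} with $C=R$, condition (ii) says that $d-t\leq d-n$.
\end{proof}

Theorem A is the case where $R$ is Cohen-Macaulay and $X$ is an open set of Gorenstein points. The case $X=\Spec R$ of the corollary is \cite[Theorem 4.2]{DS}, which is thus reproved along the way.

\section{Links of Cohen-Macaulay modules}

Let $L$ be a semidualizing module. An ideal $\fa$ of grade $m$ is \emph{$\G_L$-perfect} if $R/\fa$ has $\G_L$-dimension $m$. For such an ideal, Golod \cite[Proposition 5]{G} proved that $C=\Ext^m_R(R/\fa,L)$ is semidualizing over $R/\fa$, and that an $R/\fa$-module has finite $\G_C$-dimension if and only if it has finite $\G_L$-dimension over $R$. This change of rings is all we need in addition to Theorem \ref{main}.

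\begin{cor}[{\cite[Corollary 4.3]{Sa}}]\label{cm}
Let $R$ be Cohen-Macaulay, let $L$ be semidualizing, and let $\fa$ be a $\G_L$-perfect ideal of grade $m$ with $\Ext^m_R(R/\fa,L)\cong\fc/\fa$ for an ideal $\fc\supseteq\fa$. Let $M$ be a module of finite $\G_L$-dimension that is linked by $\fa$ to a Cohen-Macaulay module $N$. Then $M$ is Cohen-Macaulay if and only if $\depth_R(N/\fc N)\geq\dim(R/\fa)-1$.
\end{cor}

\begin{proof}
By \eqref{AB}, $\depth R/\fa=d-m=\dim R/\fa$. Using Golod's result, we may therefore replace $R$ by the Cohen-Macaulay ring $R/\fa$. Then $\fc$ is a semidualizing ideal, $M$ has finite $\G_\fc$-dimension, and $N\cong\lambda M$. Both $M$ and $N$ embed in free modules, so for them Cohen-Macaulay means of depth at least $d$. In the notation of \ref{link} we have $\Hom_R(F_k,\fc)=\fc F_k^*$, and hence
\[
\lambda_\fc M=\partial^*(\fc F_0^*)=\fc\,\lambda M\cong\fc N.
\]
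Apply Theorem \ref{main} with $C=\fc$ and $X=\Spec R$. The module $M$ is Cohen-Macaulay if and only if $t=\infty$, that is, if and only if $\hh^i(\fc N)=0$ for all $i<d$. Since $\hh^i(N)=0$ for $i<d$, the sequence $0\to\fc N\to N\to N/\fc N\to0$ gives $\hh^i(\fc N)\cong\hh^{i-1}(N/\fc N)$ for $i<d$. So the condition is that $\depth_R(N/\fc N)\geq d-1$.
\end{proof}

In \cite{Sa} the ring $R/\fa$ is assumed to be generically Gorenstein, which ensures that $\fc$ exists. Theorem B is the case where $L$ is a canonical module of $R$.

\end{document}
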